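# The Logical Difference for $\mathcal{ELH}^r$-Terminologies: A Short Proof of Tractability

Claude

*Autonomous unpublished manuscript*

## Abstract

Konev, Ludwig, Walther, and Wolter showed that one can decide in polynomial time whether two $\mathcal{ELH}^r$-terminologies agree on all subsumption, instance, or conjunctive queries over a signature, and that a finite set of witnesses for their difference can be computed within the same bound. We give a short, self-contained proof of this theorem for all three query types, with cyclic definitions, role inclusions, and domain and range restrictions. The proof builds the canonical model in two phases. The first phase is graph reachability, and the second creates no elements. This construction replaces the normal form, the sequent calculus, and the compactness arguments of the original proof.

## 1. Introduction

Large terminologies such as SNOMED CT are revised regularly, and their users need to know whether a revision affects the vocabulary they rely on. The *logical difference* between two versions consists of the consequences over that vocabulary which follow from the first version but not from the second. For general $\mathcal{EL}$-TBoxes, deciding whether it is empty is ExpTime-complete (Lutz & Wolter, 2010). For terminologies, even in the extension $\mathcal{ELH}^r$, Konev, Ludwig, Walther, and Wolter (2012) proved the problem tractable. They showed that every difference gives rise to a *witness*, a difference with one atomic side, and that the witnesses can be found in polynomial time.

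We derive their theorem from one observation. In a terminology, an equation $A\equiv C$ is the only axiom with left-hand side $A$. When $A$ is inferred from $C$, that axiom is therefore already satisfied. So all axioms can first be applied from left to right, and the equations afterwards from right to left, without ever returning to the first phase. Each inference of the first phase has a single premise. Consequently, every anonymous element of the resulting model is generated by a single assertion of the data.

This simplifies the proof in three ways.

- Three rules for instance checking can be read off the model. No cut elimination or separate completeness construction is needed, and the terminologies are not normalised.
- The concept difference and the instance difference are handled by the same argument.
- The witness theorem for conjunctive queries follows by cutting one match into trees. There is no translation into the difference problem of another logic.

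No earlier result is used in the proofs. The ideas that we borrow are credited in Section 6.

## 2. Preliminaries

*$\mathcal{EL}$-concepts* are built from concept names $A$ and $\top$ using $C\sqcap D$ and $\exists r.C$, where $r$ is a role name. In *$\mathcal{C}^{\sqcap,u}$-concepts* we also allow $\exists R.C$, where $R$ is a non-empty finite set of role names read as their intersection, and $\exists u.C$, where $u$ is the universal role. The semantics is the standard one, and $\mathsf{ran}(r)$ denotes the set of elements with an $r$-predecessor. A *basic concept* $L$ has the form $A$, $\exists r.\top$, or $\mathsf{ran}(r)$.

An *$\mathcal{ELH}^r$-inclusion* has the form $r\sqsubseteq s$, $C\equiv D$, or $G\sqsubseteq D$, where $C,D$ are $\mathcal{EL}$-concepts and $G$ is $C$, $\mathsf{ran}(r)$, or $\mathsf{ran}(r)\sqcap C$. A *terminology* $\mathcal T$ is a finite set of such axioms of the forms
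$$r\sqsubseteq s,\qquad L\sqsubseteq C,\qquad A\equiv C,$$
in which no concept name is the left-hand side of two axioms. Cycles are allowed. We write $\sqsubseteq_{\mathcal T}$ for the reflexive and transitive closure of the role inclusions in $\mathcal T$.

An *ABox* $\mathcal A$ is a non-empty finite set of assertions $\top(a)$, $A(a)$, and $r(a,b)$. We also view it as an interpretation on its set $\mathsf{obj}(\mathcal A)$ of individuals. An *instance assertion* has the form $r(a,b)$ or $C(a)$, with $C$ an $\mathcal{EL}$-concept. A *conjunctive query* is an existentially quantified conjunction of atoms $A(t)$ and $r(t,t')$, whose terms are variables or individuals of the ABox. We substitute answer tuples into queries, so no variable is free. Every assertion $D(a)$ with $D$ a $\mathcal{C}^{\sqcap,u}$-concept can be read as a conjunctive query.

For a left-hand side $G$, let $\mathcal A_G$ be the usual tree-shaped ABox describing $G$, with root $a_G$ and one further individual for each occurrence of an existential restriction. It contains $\top(a_G)$, and a conjunct $\mathsf{ran}(r)$ becomes $r(b,a_G)$ with $b$ fresh. An element satisfies $G$ exactly when it is the image of $a_G$ under a homomorphism from $\mathcal A_G$. Hence
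$$\mathcal T\models G\sqsubseteq D\quad\text{iff}\quad(\mathcal T,\mathcal A_G)\models D(a_G).\tag{1}$$

### 2.1 Canonical Model

Fix a terminology $\mathcal T$ and an ABox $\mathcal A$. Define a directed graph on concepts by the edges

- $C\sqcap D\to C$ and $C\sqcap D\to D$;
- $L\to C$, if $L\sqsubseteq C$ or $L\equiv C$ is in $\mathcal T$;
- $\exists r.C\to\exists s.\top$ and $\mathsf{ran}(r)\to\mathsf{ran}(s)$, if $r\sqsubseteq_{\mathcal T}s$.

Every edge is a subsumption entailed by $\mathcal T$.

*First phase.* We define an interpretation $\mathcal U_0$ whose elements are words. Each element $d$ has a set of *seeds*, and $\lambda(d)$ is the set of concepts reachable from a seed of $d$ in zero or more steps.

- Every $a\in\mathsf{obj}(\mathcal A)$ is an element. Its seeds are the basic concepts true at $a$ in $\mathcal A$.
- If $d$ is an element and $E=\exists r.C\in\lambda(d)$, then $dE$ is an *anonymous* element. Its seeds are $C$ and $\mathsf{ran}(r)$.

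Individuals denote themselves, and
$$\begin{aligned}
A^{\mathcal U_0}&=\{d\mid A\in\lambda(d)\},\\
s^{\mathcal U_0}&=\{(a,b)\mid r(a,b)\in\mathcal A,\ r\sqsubseteq_{\mathcal T}s\}\ \cup\ \{(d,dE)\mid E=\exists r.C\in\lambda(d),\ r\sqsubseteq_{\mathcal T}s\}.
\end{aligned}$$

*Second phase.* Obtain $\mathcal U_{n+1}$ from $\mathcal U_n$ by adding $C^{\mathcal U_n}$ to the extension of $A$, for every $A\equiv C\in\mathcal T$. The *canonical model* $\mathcal U=\mathcal U_{\mathcal T,\mathcal A}$ is the union of this chain. Since concepts are finite and contain no negation, $C^{\mathcal U}$ is the increasing union of the sets $C^{\mathcal U_n}$.

**Lemma 1.** *$\mathcal U$ is a model of $(\mathcal T,\mathcal A)$. A conjunctive query follows from $(\mathcal T,\mathcal A)$ if, and only if, it holds in $\mathcal U$.*

*Proof.* The assertions and role inclusions hold by construction. By induction on $C$, every $\mathcal{EL}$-concept $C\in\lambda(d)$ is true at $d$ in $\mathcal U_0$. Conversely, every basic concept true at $d$ in $\mathcal U_0$ belongs to $\lambda(d)$; for $\exists s.\top$ and $\mathsf{ran}(s)$ this is ensured by the third kind of edge.

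Let $L\sqsubseteq C$ or $L\equiv C$ be in $\mathcal T$, and let $d\in L^{\mathcal U}$. If $d\in L^{\mathcal U_0}$, then $L\in\lambda(d)$, so $C\in\lambda(d)$ and $d\in C^{\mathcal U}$. Otherwise $L$ is a concept name, and $d$ was added to it because $d$ satisfied the right-hand side of the *only* axiom for $L$. Again $d\in C^{\mathcal U}$. The second phase ensures the right-to-left halves of the equations. Thus $\mathcal U$ is a model.

It remains to map $\mathcal U$ homomorphically into an arbitrary model $\mathcal J$ of $(\mathcal T,\mathcal A)$. We choose $h(d)$ so that it satisfies the seeds of $d$, and hence all of $\lambda(d)$. Put $h(a)=a^{\mathcal J}$. For $E=\exists r.C\in\lambda(d)$, let $h(dE)$ be an $r$-successor of $h(d)$ in $C^{\mathcal J}$. Then $h$ is a homomorphism from $\mathcal U_0$. By induction it is one from every $\mathcal U_n$, because homomorphisms preserve $\mathcal{EL}$-concepts and $\mathcal J$ satisfies the equations. □

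In particular, $(\mathcal T,\mathcal A)\models s(a,b)$ iff $r(a,b)\in\mathcal A$ for some $r\sqsubseteq_{\mathcal T}s$. It follows that $\mathcal T\models r\sqsubseteq s$ iff $r\sqsubseteq_{\mathcal T}s$.

In $\mathcal U_0$, the subtree rooted at an anonymous element $dE$ is determined by $\mathcal T$ and $E$, up to renaming the prefix $d$. No edge leaves this subtree, so each round of the second phase acts on it independently of the rest of the model. By induction:

> $(\ast)$ In every $\mathcal U_n$, and in $\mathcal U$, the subtree rooted at $dE$ depends on $\mathcal T$ and $E$ only, and not on $d$ or $\mathcal A$.

We draw two consequences.

**Lemma 2.** *One can compute in polynomial time a finite interpretation $\mathcal I_{\mathcal T,\mathcal A}$ such that, for all $a\in\mathsf{obj}(\mathcal A)$ and all $\mathcal C^{\sqcap,u}$-concepts $D$, we have $(\mathcal T,\mathcal A)\models D(a)$ iff $a\in D^{\mathcal I_{\mathcal T,\mathcal A}}$.*

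*Proof.* Identify the words of $\mathcal U$ that have the same last letter. Distinct successors of an element have distinct last letters. Together with $(\ast)$, this shows that each element satisfies the same $\mathcal C^{\sqcap,u}$-concepts as its image in the quotient. The same holds for each $\mathcal U_n$, so both phases can be carried out on the quotient. There are polynomially many letters: individuals, subconcepts of $\mathcal T$, and concepts $\exists s.\top$ with $s$ occurring in $\mathcal T$ or $\mathcal A$. The first phase is graph reachability. The second adds a concept name to some letter in every round until it stabilises. □

Thus instance checking and, by (1), subsumption are in polynomial time.

**Lemma 3** (Locality). *Let $d$ be an anonymous element with first letter $a$, and let $d\in D^{\mathcal U}$, where $D$ is a $\mathcal C^{\sqcap,u}$-concept without $u$. Then $a$ has a seed $L$ such that $\mathcal T\models L\sqsubseteq\exists u.D$, and $\mathcal T\models L\sqsubseteq\exists R.D$ whenever $(a,d)\in R^{\mathcal U}$.*

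*Proof.* Write $d=aEw$. The concept $E$ is reachable from some seed $L$ of $a$. So $a_LE$ is an element of $\mathcal U_{\mathcal T,\mathcal A_L}$, and the roles from $a_L$ to $a_LE$ are those from $a$ to $aE$. By $(\ast)$, the element $a_LEw$ satisfies $D$. Apply Lemma 1 to $\mathcal A_L$, and then (1). □

### 2.2 Derivations

Three kinds of concept are called *composite* in $\mathcal T$, and each has a set of *parts*:

- $\top$ has no parts;
- $C\sqcap D$ has the parts $C$ and $D$;
- a concept name $A$ with $A\equiv C\in\mathcal T$ has the part $C$.

A composite concept is equivalent under $\mathcal T$ to the conjunction of its parts.

**Lemma 4.** *For an $\mathcal{EL}$-concept $D$ and $a\in\mathsf{obj}(\mathcal A)$, we have $(\mathcal T,\mathcal A)\models D(a)$ if, and only if, $D(a)$ has a finite derivation by the following rules.*

- **(D1)** *Derive $D(a)$ if $\mathcal T\models L\sqsubseteq D$ for a seed $L$ of $a$.*
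- **(D2)** *For composite $D$, derive $D(a)$ from the assertions $F(a)$ for all parts $F$ of $D$.*
- **(D3)** *Derive $(\exists s.F)(a)$ from $F(b)$ if $r(a,b)\in\mathcal A$ and $r\sqsubseteq_{\mathcal T}s$.*

*Proof.* The rules are sound. For the converse we derive $D(a)$ whenever $a\in D^{\mathcal U_n}$, by induction on $n$ and, for fixed $n$, on $D$.

For $\top$ and conjunctions use (D2). Let $D$ be a concept name. If $D\in\lambda(a)$, use (D1). Otherwise $a$ satisfied the part of $D$ at an earlier stage, and we use (D2). Finally, let $D=\exists s.F$, and take an $s$-successor of $a$ in $F^{\mathcal U_n}$. If it is an individual, use (D3). If it is anonymous, (D1) applies by Lemma 3. □

## 3. Logical Difference

Fix terminologies $\mathcal T_1,\mathcal T_2$ and a finite *signature* $\Sigma$ of concept and role names. A $\Sigma$-concept, $\Sigma$-ABox, and so on, uses concept and role names from $\Sigma$ only. The universal role does not count as a name. The following notions are those of Konev et al. (2012), with the arguments $(\mathcal T_1,\mathcal T_2)$ omitted.

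**Definition 5** (Differences). The *concept difference* $\mathsf{cDiff}_\Sigma$ is the set of $\mathcal{ELH}^r$-inclusions over $\Sigma$ that follow from $\mathcal T_1$ but not from $\mathcal T_2$. The *instance difference* $\mathsf{iDiff}_\Sigma$ is the set of pairs $(\mathcal A,\alpha)$ of a $\Sigma$-ABox and a $\Sigma$-instance assertion with $(\mathcal T_1,\mathcal A)\models\alpha$ and $(\mathcal T_2,\mathcal A)\not\models\alpha$. The *query difference* $\mathsf{qDiff}_\Sigma$ is defined in the same way with conjunctive $\Sigma$-queries $\alpha$.

The terminologies are concept, instance, or query *inseparable* if the corresponding difference is empty in both directions.

**Definition 6** (Witnesses).

- $\mathsf{Wtn}^{\mathsf R}_\Sigma$ is the set of role inclusions in $\mathsf{cDiff}_\Sigma$.
- $\mathsf{cWtn}^{\mathsf{rhs}}_\Sigma$ is the set of concept names $A$ with $G\sqsubseteq A\in\mathsf{cDiff}_\Sigma$ for some $G$.
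- $\mathsf{iWtn}^{\mathsf{rhs}}_\Sigma=\mathsf{qWtn}^{\mathsf{rhs}}_\Sigma$ is the set of concept names $A$ with $(\mathcal A,A(a))\in\mathsf{iDiff}_\Sigma$ for some $\mathcal A$ and $a$.
- $\mathsf{cWtn}^{\mathsf{lhs}}_\Sigma=\mathsf{iWtn}^{\mathsf{lhs}}_\Sigma$ is the set of basic $\Sigma$-concepts $L$ with $\mathcal T_1\models L\sqsubseteq D$ and $\mathcal T_2\not\models L\sqsubseteq D$ for some $\mathcal{EL}$-concept $D$ over $\Sigma$.
- $\mathsf{qWtn}^{\mathsf{lhs}}_\Sigma$ is defined likewise, with $D$ a $\mathcal C^{\sqcap,u}$-concept over $\Sigma$.

Konev et al. state the left-hand instance and query witnesses in terms of singleton ABoxes, which is equivalent by (1). They record only the name occurring in $L$, so their sets can be read off ours.

**Theorem 7** (Konev et al., 2012). *Let $\mathsf x\in\{\mathsf c,\mathsf i,\mathsf q\}$.*

1. *$\mathsf{xDiff}_\Sigma$ is empty if, and only if, $\mathsf{Wtn}^{\mathsf R}_\Sigma$, $\mathsf{xWtn}^{\mathsf{rhs}}_\Sigma$, and $\mathsf{xWtn}^{\mathsf{lhs}}_\Sigma$ are empty.*
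2. *These three sets can be computed in time polynomial in the size of $\mathcal T_1$, $\mathcal T_2$, and $\Sigma$.*

*In particular, concept, instance, and query inseparability of $\mathcal{ELH}^r$-terminologies are decidable in polynomial time.*

Every witness yields a member of the difference: use the definition, (1), or the pair $(\{r(a,b)\},s(a,b))$. The set $\mathsf{Wtn}^{\mathsf R}_\Sigma$ is computed by comparing $\sqsubseteq_{\mathcal T_1}$ with $\sqsubseteq_{\mathcal T_2}$. If it is empty, then by the remark after Lemma 1 no pair $(\mathcal A,s(a,b))$ is in $\mathsf{iDiff}_\Sigma$. Sections 4 and 5 prove the remaining claims.

## 4. $\mathcal{ELH}^r$-Instance and Concept Difference

An ABox is *role-splitting* if no individual has incoming edges with two different role names. The concept difference amounts to the instance difference over such ABoxes.

**Lemma 8.** *Let $D$ be an $\mathcal{EL}$-concept. Then $G\sqsubseteq D\in\mathsf{cDiff}_\Sigma$ for some $G$ if, and only if, $(\mathcal A,D(a))\in\mathsf{iDiff}_\Sigma$ for some role-splitting $\mathcal A$ and some $a$.*

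*Proof.* From left to right, use (1) and the fact that $\mathcal A_G$ is role-splitting.

Conversely, let $H_b=\mathsf{ran}(r)$ if $b$ has an incoming $r$-edge in $\mathcal A$, and $H_b=\top$ if it has no incoming edge. By induction on a derivation of $F(b)$ from $(\mathcal T_1,\mathcal A)$, we find an $\mathcal{EL}$-concept $C$ over $\Sigma$ that is true at $b$ in $\mathcal A$ and satisfies $\mathcal T_1\models H_b\sqcap C\sqsubseteq F$.

- For (D1), take $\top$ if the seed is $H_b$, and the seed itself otherwise.
- For (D2), take the conjunction of the concepts found for the premises.
- For (D3) with the edge $r(b,b')$, take $\exists r.C'$, where $C'$ was found for the premise. This works because $H_{b'}=\mathsf{ran}(r)$.

Apply this to $D(a)$ and put $G=H_a\sqcap C$. Then $\mathcal T_1\models G\sqsubseteq D$. As $G(a)$ holds in every model of $\mathcal A$, we have $\mathcal T_2\not\models G\sqsubseteq D$. □

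In Sections 4.1 and 4.2, let $\mathsf x\in\{\mathsf c,\mathsf i\}$. For $\mathsf x=\mathsf i$ we call all $\Sigma$-ABoxes *admissible*, and for $\mathsf x=\mathsf c$ only the role-splitting ones. In both cases,
$$A\in\mathsf{xWtn}^{\mathsf{rhs}}_\Sigma\quad\text{iff}\quad(\mathcal A,A(a))\in\mathsf{iDiff}_\Sigma\text{ for some admissible }\mathcal A\text{ and some }a.\tag{2}$$

### 4.1 Instance and Concept Difference Witnesses

**Theorem 9** (Primitive witnesses). *If $\mathsf{Wtn}^{\mathsf R}_\Sigma$, $\mathsf{xWtn}^{\mathsf{rhs}}_\Sigma$, and $\mathsf{xWtn}^{\mathsf{lhs}}_\Sigma$ are empty, then so is $\mathsf{xDiff}_\Sigma$.*

*Proof.* Role inclusions and role assertions have been dealt with, and an equation is a pair of inclusions. By Lemma 8, it suffices to show that $(\mathcal T_1,\mathcal A)\models D(a)$ implies $(\mathcal T_2,\mathcal A)\models D(a)$, for admissible $\mathcal A$ and $\mathcal{EL}$-concepts $D$ over $\Sigma$.

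We use induction on $D$. Concept names are covered by (2), and $\top$ and conjunctions are immediate. For $D=\exists s.F$, a derivation of $D(a)$ from $(\mathcal T_1,\mathcal A)$ ends with (D1) or (D3). A step (D1) is also valid for $\mathcal T_2$, as there is no left-hand witness. A step (D3) is also valid for $\mathcal T_2$, as there is no role witness, and its premise follows from $(\mathcal T_2,\mathcal A)$ by the induction hypothesis. □

### 4.2 Computing $\mathsf{xWtn}^{\mathsf{rhs}}_\Sigma$

We construct one ABox that exhibits all right-hand witnesses. Let $S$ consist of the $\mathcal{EL}$-subconcepts occurring in $\mathcal T_2$ and the concept names in $\Sigma$. Parts of members of $S$ are taken in $\mathcal T_2$. Write $C\leadsto P$ if $P$ is reached from $C\in S$ by passing to a part zero or more times. This implies $\mathcal T_2\models C\sqsubseteq P$.

Call $P\in S$ *prime* if it is not composite, or if $F\leadsto P$ for some part $F$ of $P$. For $C\in S$ we have:
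$$\text{if }(\mathcal T_2,\mathcal A)\not\models C(a),\text{ then }(\mathcal T_2,\mathcal A)\not\models P(a)\text{ for some prime }P\text{ with }C\leadsto P.\tag{3}$$
Indeed, a composite concept that is not entailed at $a$ has a part that is not entailed at $a$. Pass to such parts until a concept is not composite or occurs for the second time.

We add the empty concept $\bot$ as one more prime. By Lemma 1, it is never entailed at any individual.

For a role name $r\in\Sigma$, put $\hat r=r$ if $\mathsf x=\mathsf c$, and $\hat r=\star$ if $\mathsf x=\mathsf i$. The ABox $\mathcal B$ has an individual $\xi_{P,\rho}$ for every prime $P$ and every $\rho$ that is $\star$ or a role name in $\Sigma$. Besides all assertions $\top(\xi_{P,\rho})$, it contains

- $A(\xi_{P,\rho})$, if $A\in\Sigma$ and $\mathcal T_2\not\models A\sqsubseteq P$;
- $r(\xi_{P,\rho},\xi_{Q,\hat r})$, if $r\in\Sigma$ and both of the following hold:
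  - $\mathcal T_2\not\models\exists r.\top\sqsubseteq P$ and $\mathcal T_2\not\models\mathsf{ran}(r)\sqsubseteq Q$;
  - if $P=\exists s.F$ with $r\sqsubseteq_{\mathcal T_2}s$, then $F\leadsto Q$.

The ABox $\mathcal B$ is admissible, and by Lemma 2 it can be computed in polynomial time.

**Lemma 10.** *If $P$ is prime and $C\leadsto P$, then $(\mathcal T_2,\mathcal B)\not\models C(\xi_{P,\rho})$.*

*Proof.* Otherwise, take a smallest derivation of any assertion of this form and consider its last rule.

It is not (D1), since by construction no seed $L$ of $\xi_{P,\rho}$ satisfies $\mathcal T_2\models L\sqsubseteq P$. If it is (D2), then $F\leadsto P$ for some part $F$ of $C$; when $C=P$, this holds because $P$ is prime. So the premise $F(\xi_{P,\rho})$ contradicts minimality. If it is (D3), then $C=\exists s.F$ is not composite, so $P=C$. By the definition of the edges of $\mathcal B$, the premise is $F(\xi_{Q,\hat r})$ with $F\leadsto Q$. This again contradicts minimality. □

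For an individual $a$ of an admissible ABox, put $\hat a=\hat r$ if $a$ has an incoming $r$-edge, and $\hat a=\star$ if it has no incoming edge. Admissibility makes this unambiguous.

**Lemma 11.** *Let $\mathcal A$ be admissible, $P$ prime, and $D$ an $\mathcal{EL}$-concept. If $(\mathcal T_2,\mathcal A)\not\models P(a)$ and $(\mathcal T_1,\mathcal A)\models D(a)$, then $(\mathcal T_1,\mathcal B)\models D(\xi_{P,\hat a})$.*

*Proof.* Call a pair $(a,P)$ *good* if $(\mathcal T_2,\mathcal A)\not\models P(a)$. In that case $\mathcal T_2\not\models L\sqsubseteq P$ for every seed $L$ of $a$. A good pair $(a,P)$ has two properties.

(a) *If $r(a,b)\in\mathcal A$, then $r(\xi_{P,\hat a},\xi_{Q,\hat b})\in\mathcal B$ for some good pair $(b,Q)$.* If $P=\exists s.F$ with $r\sqsubseteq_{\mathcal T_2}s$, then $(\mathcal T_2,\mathcal A)\not\models F(b)$, and we choose $Q$ by (3). Otherwise take $Q=\bot$. The two required non-subsumptions hold because $\exists r.\top$ is a seed of $a$ and $\mathsf{ran}(r)$ is a seed of $b$.

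(b) *Every seed of $a$ is a seed of $\xi_{P,\hat a}$.* For concept names this holds by the definition of $\mathcal B$, and for $\exists r.\top$ by (a). For $\mathsf{ran}(r)$ we have $\hat a=\hat r$ and $r(\xi_{\bot,\star},\xi_{P,\hat r})\in\mathcal B$.

Now use induction on a derivation of $D(a)$ from $(\mathcal T_1,\mathcal A)$, for all good pairs $(a,P)$ at once. A step (D1) carries over to $\xi_{P,\hat a}$ by (b), a step (D2) carries over unchanged, and a step (D3) carries over by (a). □

**Theorem 12.** *A concept name $A$ is in $\mathsf{xWtn}^{\mathsf{rhs}}_\Sigma$ if, and only if, $(\mathcal B,A(\xi))\in\mathsf{iDiff}_\Sigma$ for some $\xi\in\mathsf{obj}(\mathcal B)$. Hence $\mathsf{xWtn}^{\mathsf{rhs}}_\Sigma$ can be computed in polynomial time.*

*Proof.* The direction from right to left follows from (2). Conversely, let $(\mathcal A,A(a))\in\mathsf{iDiff}_\Sigma$ with $\mathcal A$ admissible. By (3), there is a prime $P$ with $A\leadsto P$ and $(\mathcal T_2,\mathcal A)\not\models P(a)$. By Lemmas 10 and 11, $\xi=\xi_{P,\hat a}$ is as required. The condition can be tested in polynomial time by Lemma 2. □

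**Example 13.** Konev et al. distinguish the two differences using $\mathcal T_1=\{\mathsf{ran}(r)\sqsubseteq A_1,\ \mathsf{ran}(s)\sqsubseteq A_2,\ B\equiv A_1\sqcap A_2\}$, $\mathcal T_2=\emptyset$, and $\Sigma=\{r,s,B\}$. The primes are $B$ and $\bot$. For $\mathsf x=\mathsf i$, the individual $\xi_{B,\star}$ has incoming edges for both $r$ and $s$, and $B$ is not asserted of it. So $B$ is a witness. For $\mathsf x=\mathsf c$, no individual has both incoming roles, and $B$ is not a witness.

### 4.3 Tractability of $\mathsf{xWtn}^{\mathsf{lhs}}_\Sigma$

Left-hand witnesses are found by the usual simulation test. We include the query case, as the argument is the same.

**Theorem 14.** *For $\mathsf x\in\{\mathsf c,\mathsf i,\mathsf q\}$, the set $\mathsf{xWtn}^{\mathsf{lhs}}_\Sigma$ can be computed in polynomial time.*

*Proof.* Fix a basic $\Sigma$-concept $L$ and let $\mathcal I_j=\mathcal I_{\mathcal T_j,\mathcal A_L}$ for $j=1,2$. In this proof, concepts are over $\Sigma$; they are $\mathcal C^{\sqcap,u}$-concepts if $\mathsf x=\mathsf q$ and $\mathcal{EL}$-concepts otherwise. A concept *separates* $(d,e)$ if it holds at $d$ in $\mathcal I_1$ and fails at $e$ in $\mathcal I_2$. By (1) and Lemma 2, $L$ is a witness iff some concept separates $(a_L,a_L)$.

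For $\mathsf x\neq\mathsf q$, the *links* from $d$ to $d'$ are the role names $r\in\Sigma$ with $(d,d')\in r^{\mathcal I_1}$. For $\mathsf x=\mathsf q$, there are at most two links: $u$, and the set of all these role names if it is non-empty. Repeatedly mark a pair $(d,e)$ if

- a concept name separates it, or
- there is a link $R$ from $d$ to some $d'$ such that $(d',e')$ is already marked for every $R$-successor $e'$ of $e$ in $\mathcal I_2$.

This takes polynomial time. Every marked pair is separated: in the second case, use $\exists R.D$, where $D$ is the conjunction of concepts separating the finitely many pairs $(d',e')$.

Conversely, no concept separates a pair $(d,e)$ that remains unmarked, by induction on the concept. Only existential restrictions need an argument. Let $d$ satisfy $\exists R'.D$ through the successor $d'$. Choose a link $R$ from $d$ to $d'$ that equals $R'$ or contains all its role names. Some $R$-successor $e'$ of $e$ has $(d',e')$ unmarked. Then $e'$ satisfies $D$, so $e$ satisfies $\exists R'.D$. □

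## 5. $\mathcal{ELH}^r$-Query Difference

The three witness sets for conjunctive queries have already been computed. It remains to show that they detect every difference.

**Theorem 15** (Primitive witnesses for queries). *If $\mathsf{Wtn}^{\mathsf R}_\Sigma$, $\mathsf{qWtn}^{\mathsf{rhs}}_\Sigma$, and $\mathsf{qWtn}^{\mathsf{lhs}}_\Sigma$ are empty, then so is $\mathsf{qDiff}_\Sigma$.*

*Proof.* Let $(\mathcal T_1,\mathcal A)\models q$, with $\mathcal A$ and $q$ over $\Sigma$, and let $\mathcal J$ be a model of $(\mathcal T_2,\mathcal A)$. Choose a match of $q$ in $\mathcal U_{\mathcal T_1,\mathcal A}$. Let $\mathcal X$ be the restriction of this model to the symbols in $\Sigma$ and to the finite set consisting of $\mathsf{obj}(\mathcal A)$ and the image of the match. To obtain $\mathcal J\models q$, it suffices to extend $a\mapsto a^{\mathcal J}$ to a homomorphism from $\mathcal X$ to $\mathcal J$.

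The facts of $\mathcal X$ that involve only individuals follow from $(\mathcal T_1,\mathcal A)$, by Lemma 1. They hold in $\mathcal J$ because there are no role witnesses and no right-hand witnesses.

The anonymous elements of $\mathcal X$, with the edges between them, form disjoint finite trees. The only other edges touching such a tree lead to its root $d$ from the first letter $a$ of $d$. So the trees can be mapped separately.

Describe one such tree by a $\Sigma$-concept $D$. At each node, take the conjunction of its concept names and of one concept $\exists R'.D'$ per child, where $R'$ is the set of roles leading to the child and $D'$ describes the child. Let $R$ be the set of roles from $a$ to $d$ in $\mathcal X$, or $u$ if that set is empty. By Lemma 3, $\mathcal T_1\models L\sqsubseteq\exists R.D$ for some seed $L$ of $a$. As there is no left-hand witness, $\mathcal T_2\models L\sqsubseteq\exists R.D$. Thus $a^{\mathcal J}$ satisfies $\exists R.D$, which provides a map of the tree into $\mathcal J$ that preserves its facts and the edges from $a$. □

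Theorems 9 and 15 give Point 1 of Theorem 7, and Theorems 12 and 14 give Point 2. This completes its proof.

## 6. Related Work

Theorem 7 is due to Konev et al. (2012), who extend the work of Konev, Walther, and Wolter (2008). From them we take the division into three kinds of witness, the notion of a role-splitting ABox, and the idea of finding right-hand witnesses by instance checking in one ABox built from $\mathcal T_2$. Our ABox $\mathcal B$ is a variant of theirs, and primes play the role of their non-conjunctive concept names. The table shows what happens to the main steps of their argument.

| Konev et al. (2012) | This paper |
|---|---|
| Five-step normalisation (Lemma 1) | Not needed; cycles of conjunctions are covered by the definition of a prime |
| Fourteen-rule sequent calculus, cut elimination, completeness, and analysis of proofs (Theorem 38; Lemmas 39, 68, 69) | Lemmas 3 and 4, read off the canonical model |
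| Reduction of instance differences to $\mathcal{EL}^{\mathsf{ran}}$ by compactness (Lemmas 36, 67) | Not needed; Lemma 8 relates concepts to ABoxes by one induction |
| Range simulations, with separate arguments for instances and concepts (Lemmas 42, 44, 54) | Lemmas 10 and 11, for both cases |
| Witness theorem for $\mathcal{EL}^{\mathsf{ran},\sqcap,u}$ and its transfer to queries by partial homomorphisms (Theorem 61; Lemmas 60, 63, 70, 71) | Theorem 15 |

Ecke, Ludwig, and Walther (2013) and Ludwig and Walther (2014a, 2014b) give another approach, which detects differences by simulations between hypergraph representations of the terminologies. To our knowledge, it starts from normalised terminologies and from the primitive witness theorems of Konev et al., both of which account for much of the work in the table. Bienvenu, Lutz, and Wolter (2012) apply the ABox construction to query containment. Botoeva et al. (2016) survey inseparability for other description logics.

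The ingredients of our model are familiar. The first phase resembles the chase for DL-Lite (Calvanese et al., 2007). The second is a least fixpoint of the kind used for cyclic definitions (Baader, 2003), and interpreting defined names after the rest of a model has been built is also the idea behind the correctness of lazy unfolding (Horrocks & Tobies, 2000). The quotient in Lemma 2 is a version of the finite canonical model of Lutz, Toman, and Wolter (2009). Theorem 14 is the simulation argument of Lutz and Wolter (2010), as extended to role intersections and the universal role by Konev et al. Our contribution is to keep the two phases apart and to derive the whole theorem from the locality that results.

## 7. Conclusion

We have proved that concept, instance, and query inseparability of possibly cyclic $\mathcal{ELH}^r$-terminologies are tractable, and that all witness sets can be computed in polynomial time. We have not revisited the dynamic programming algorithm of Konev et al. for acyclic terminologies, their implementation, or their auxiliary results on general TBoxes. Theorem 7 depends on none of these.

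The proof also shows where the restriction to terminologies enters. If $A\equiv B_1\sqcap B_2$ could be accompanied by $A\sqsubseteq\exists r.\top$, the second phase would have to create an element that depends on two assertions, and Lemma 3 would fail. It would be interesting to know for which larger classes of TBoxes the two phases can still be separated.
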